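\documentclass[aps,pre,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\HS}{\Delta H_{\cal S}}
\newcommand{\Htol}{\Delta H_{\rm tol}}
\newcommand{\Imin}{\Delta I_{\rm min}}

\begin{document}

\title{Exponential hypersensitivity to perturbation for smooth Hamiltonian maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Lyapunov coordinates and an entropy inequality of Shearer type, we prove that every smooth symplectic map with positive Kolmogorov-Sinai entropy is exponentially hypersensitive to weak, short-range, random Hamiltonian kicks. In a joint limit of long times and small scales, the information about the kicks needed per bit of entropy reduction grows at a rate exactly equal to the sum of the positive Lyapunov exponents. The optimization is over all measurements, no ergodicity or uniform hyperbolicity is assumed, and the tolerated entropy may take any value that is not exponentially close to an end of its range. We also show that the rate can be strictly smaller when only one bit is measured, and we follow the growth to saturation for cat maps. These results go beyond the approximate analysis of a symbolic perturbation model by Schack and Caves [Phys.\ Rev.\ E {\bf 53}, 3387 (1996)], whose trade-off we determine to within one bit.
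\end{abstract}

\maketitle

\section{Introduction}

The instability of Hamiltonian trajectories is measured by Lyapunov exponents, and their unpredictability by the Kolmogorov-Sinai (KS) entropy. For smooth systems Pesin's formula links the two: the KS entropy is the phase-space average of the sum of the positive exponents \cite{Pesin}.

Neither quantity shows up directly in the evolution of a Liouville density, which conserves overlaps and Gibbs entropy. Schack and Caves \cite{SC92,SC96} proposed to recover them by perturbing the evolution at random. Averaging over the perturbation raises the entropy by $\HS$. An observer who wants to hold the increase to $\Htol$ must acquire at least $\Imin$ bits about the perturbation. The main result of Ref.~\cite{SC96} is that after $n$ steps of a map with KS entropy $h$,
\begin{equation}
\frac{\Imin}{\HS-\Htol}\sim2^{nh}\;,
\label{claim}
\end{equation}
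in a limit where the initial density and the scales of the perturbation shrink exponentially with $n$. This behavior is called exponential hypersensitivity to perturbation.

The derivation of Eq.~(\ref{claim}) leaves several questions open. The perturbation is defined by its action on symbolic sequences, and it erases the effects of all earlier perturbations. Smooth stochastic Hamiltonians do not act in this way, and they are treated only heuristically. The minimum over measurements is replaced by one grouping that is presumed to be nearly optimal. The authors also point out that they cannot determine the behavior for $\Htol$ near $\HS$, or at times when the density has reached all the correlation cells of the perturbation. Later work reviewed the argument \cite{reviews} and developed the quantum theory \cite{SCq,Soklakov,Scott}. In particular, Scott {\it et al.} \cite{Scott} introduced the entropy reduction bought by a single bit as a signature of chaos, and inferred from Ref.~\cite{SC96} that classically it decays as $2^{-nh}$. We know of no proof of Eq.~(\ref{claim}) for a smooth perturbation of any system.

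In this paper we prove that Eq.~(\ref{claim}) gives the exact exponential rate for every $C^{1+\alpha}$ symplectic map subjected to weak, short-range Hamiltonian kicks. Here $h$ is the sum of the positive Lyapunov exponents at the center of the initial density, which is the KS entropy if the map is ergodic. Mixed phase spaces and zero exponents are allowed. The lower bound applies to all measurements, and the entropy reduction $\HS-\Htol$ may be as small as $2^{-o(n)}$. This last restriction cannot be dropped, because the one-bit signature does not in general decay at the KS rate.

Three other lines of work are related. The linear growth of $\HS$, or of a coarse-grained entropy, has been studied heuristically and numerically \cite{ZP,LB,FPV}. The time that weak noise takes to relax a density has been estimated rigorously \cite{FW}. Both concern the averaged density alone, and so do not determine $\Imin$. Doubly exponential growth at a rate set by the topological entropy is known for the number of distinguishable orbits of measures \cite{JCZ}, but that count involves no environment or measurement.

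Section~\ref{secstat} states the problem in terms of mutual information. Section~\ref{sectrade} solves the model of Ref.~\cite{SC96}, introduces smooth perturbations, and bounds $\Imin$ for arbitrary dynamics. Section~\ref{seclyap} reviews Lyapunov coordinates. Section~\ref{secper} derives the main result, Eqs.~(\ref{resH})--(\ref{key}), and examines its limits. Section~\ref{secdisc} gives a geometrical interpretation that can be read without the proofs.

\section{Connection with thermodynamics and information theory}
\label{secstat}

Phase space is a compact symplectic manifold $M$ of dimension $d$, with Liouville measure $\mu$ normalized to one. Differences and derivatives are taken in a fixed finite set of canonical charts. Distances $|x-x'|$ are Riemannian, and so are comparable to Euclidean distances in each chart. Logarithms are to base 2. We write $H$ for the Gibbs entropy of a random point of $M$ or the Shannon entropy of a discrete variable, and $I$ for mutual information, whose standard properties \cite{CT} we use freely.

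The initial point $X_0$ has density $\rho_0$ and entropy $H_0$. The environment supplies a random perturbation history $Y$, which determines a measure-preserving map from $X_0$ to the point $X_n$ at step $n$. A measurement is any discrete random variable $B$ produced from $Y$, possibly with added randomness. The pair $(Y,B)$ is independent of $X_0$. Since $H(X_n|Y)=H_0$, the entropy increases without and with the measurement are
\begin{equation}
\HS=H(X_n)-H_0\;,\qquad H(X_n|B)-H_0=\HS-I(B;X_n)\;.
\end{equation}
With the abbreviation $\Delta=\HS-\Htol$, the definition in Ref.~\cite{SC96} becomes
\begin{equation}
\Imin=\inf\{H(B):\;I(B;X_n)\ge\Delta\}\;.
\end{equation}
This is an information-bottleneck problem with an entropy cost \cite{IB}. At temperature $T$ the measurement makes work $\Delta\,k_BT\ln2$ available, and erasing its record costs $H(B)\,k_BT\ln2$ \cite{Landauer}. Thus $\Imin/\Delta$ is the smallest possible ratio of cost to gain. The one-bit parameter of Ref.~\cite{Scott} is
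\begin{equation}
s_1=1/\sup\{I(B;X_n):\;H(B)\le1\}\;.
\end{equation}

We need two elementary continuity estimates. First, let $\rho$ be uniform on a set $S$, and let $t\le1/2$. Let $\Theta$ be an injective $C^1$ map with $|\det D\Theta|\ge1-t$, and suppose that $S$ and $\Theta(S)$ lie in a set $S'$ of volume at most $(1+t)\mu(S)$. Both $\rho$ and its image $\Theta_*\rho$ lie below the function $1_{S'}/[(1-t)\mu(S)]$, whose integral is at most $1+4t$. Hence
\begin{equation}
\|\Theta_*\rho-\rho\|_1\le8t\;.
\label{TV}
\end{equation}
Second, let $\rho,\rho'\le\Gamma$ be densities on $M$ with $\|\rho-\rho'\|_1\le t\le1/e$. The function $-u\log u$ varies by at most $t\log(1/t)$ on $[0,t]$, and its slope on $[t,\Gamma]$ is at most $\log(e\Gamma/t)$ in magnitude. Integration over $M$ gives
\begin{equation}
|H(\rho)-H(\rho')|\le2t\log(e\Gamma/t)\;.
\label{cont}
\end{equation}

\section{The information-entropy trade-off}
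\label{sectrade}

We begin with the model to which Ref.~\cite{SC96} reduces the problem. The density occupies $R$ cells. In cell $j$ the perturbation selects one of $D$ disjoint sub-patterns of equal volume, according to independent uniform labels $Y_j$. We allow the cells to have unequal probabilities $w_1\ge\cdots\ge w_R>0$, and we take $D\ge2$ to be a power of two.

The point $X_n$ reveals its cell, the label of that cell, and nothing else about $Y$. Therefore
\begin{equation}
I(B;X_n)=\sum_jw_j\,I(B;Y_j)\;.
\end{equation}
Each $I(B;Y_j)$ is at most $\log D$. Because the labels are independent, $\sum_jI(B;Y_j)\le H(B)$, as in the standard bound on random access codes \cite{ANTV}. It follows that $I(B;X_n)\le\varphi(H(B))$, where $\varphi(0)=0$ and $\varphi$ has slope $w_j$ between $(j-1)\log D$ and $j\log D$, and slope zero beyond $R\log D$. Reading the binary digits of $Y_1$, then those of $Y_2$, and so on attains this bound at every integer value of $H(B)$. Thus for $0\le\Delta\le\HS=\log D$,
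\begin{equation}
\varphi^{-1}(\Delta)\le\Imin<\varphi^{-1}(\Delta)+1\;,\qquad s_1=1/w_1\;.
\label{symbolic}
\end{equation}

For equal weights $\varphi^{-1}(\Delta)=R\Delta$, so the formula $\Imin\simeq R\Delta$ of Ref.~\cite{SC96} is correct to within one bit on the whole range. The parameter $s_1$, however, depends only on the heaviest cell. If the weights are those of the words of length $n$ in a Bernoulli shift with probabilities $p>1/2$ and $1-p$, then $s_1=p^{-n}$, and the rate $\log(1/p)$ is less than the KS entropy.

We now turn to smooth dynamics. Let $f$ be a symplectic diffeomorphism of $M$ whose derivative is H\"older continuous with exponent $\alpha>0$. The initial density is uniform on a small coordinate ball of radius $r$ about a point $x_0$, and
\begin{equation}
X_k=\xi_{Y_k}\bigl(f(X_{k-1})\bigr)\;,\qquad k=1,\ldots,n\;.
\end{equation}
The kicks $\xi_y$ are measure-preserving $C^1$ diffeomorphisms with strength $\epsilon\le r$ and correlation length $\ell$, where $\epsilon/\ell$ is small. To define these scales, choose a set of {\it sites\/} $j\in M$ at mutual distances at least $\ell$. Then $Y_k$ is a list of variables $Y_{k,j}$, one for each site, with values in a cube of fixed dimension. All the $Y_{k,j}$ are independent, and their laws do not depend on $k$.

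We make three assumptions, with a constant $K$ that does not depend on the scales. The kicks are small,
\begin{equation}
|\xi_y(x)-x|\le K\epsilon\;,\qquad\|D\xi_y-1\|\le K\epsilon/\ell\;.
\label{P1}
\end{equation}
They are local,
\begin{equation}
|\xi_y(x)-\xi_{y'}(x)|\le K\epsilon\max_{|j-x|\le K\ell}|y_j-y'_j|\;.
\label{P2}
\end{equation}
Finally, they are diffusive, meaning that $\xi_{Y_k}(x)$ has a density $q(x,\cdot)$ with
\begin{equation}
q\le K\epsilon^{-d}\;,\qquad\|q(x,\cdot)-q(x',\cdot)\|_1\le K|x-x'|/\epsilon\;.
\label{P3}
\end{equation}
We denote by $L\ge2$ a common Lipschitz constant for $f$, $\xi_y$, $\xi_y\circ f$, and their inverses, and by $C$ any constant independent of $n$ and of the scales.

These assumptions hold for a simple stochastic Hamiltonian. Take a maximal set of sites, let the $Y_{k,j}$ be uniform on $[-1,1]^d$, and let $\xi_y$ be the time-one map of
\begin{equation}
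V_y(x)=\epsilon\sum_j\chi\Bigl(\frac{x-j}{\ell}\Bigr)\,\omega(y_j,x-j)\;.
\label{ham}
\end{equation}
Here $\omega$ is the symplectic form, each term is written in a chart about its site, and $\chi$ is smooth with compact support. We take $\chi=1$ on a ball so large that every $x$ lies well inside the plateau of some site $j$. There the $j$th term generates the velocity $\epsilon y_j$.

The total velocity field is linear in $y$, has size $O(\epsilon)$, and has gradient $O(\epsilon/\ell)$. Gronwall's inequality therefore gives Eqs.~(\ref{P1}) and (\ref{P2}). To check Eq.~(\ref{P3}), fix $x$, such a site $j$, and all variables except $y_j$. In the coordinate $u=(x'-x)/\epsilon$ the kick is $(u,y_j)\mapsto u+y_j+{\rm const}$, up to an error that is $O(\epsilon/\ell)$ in $C^2$ norm on bounded sets. The bound on $q$ follows by a change of variables. The change of $y_j$ that compensates a small shift $u$ moves the cube by $O(|u|)$ and has Jacobian $1+O(|u|)$, so Eq.~(\ref{TV}) gives the second bound. For $u$ that is not small the second bound is trivial. Both bounds survive averaging over the remaining variables.

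We next bound from below the cost of any measurement. Split the history at a step $m$, with $0\le m<n$. Let $W_m$ be the largest probability that a given later variable acts on the system,
\begin{equation}
W_m=\max_{m<k\le n}\;\sup_{j,\,y}\;{\rm Prob}\bigl(|f(X_{k-1})-j|\le K\ell\;\big|\;Y_{<k}=y\bigr)\;.
\end{equation}
The argument adapts the chain-rule proof of Shearer's inequality \cite{Shearer} to a trajectory whose past decides which variables it reads next. The quantity $W_m$ plays the part of the revealment of a randomized algorithm \cite{SS}.

The chain rule and the independence of $X_0$ from $(Y,B)$ give
\begin{align}
I(B;X_n)&\le I(Y_{\le m};X_n)+I(B;X_n|X_0,Y_{\le m})\nonumber\\
&\le I(Y_{\le m};X_n)+\sum_{k>m}I(B;X_k|X_0,\ldots,X_{k-1},Y_{\le m})\;.
\label{chain}
\end{align}
In the $k$th term, replace $B$ by the pair $(B,Y_{<k})$, which can only increase it. Under the stated conditioning $X_k$ is a function of $Y_k$, and hence independent of $Y_{<k}$. The term is therefore at most $I(B;X_k|X_0,Y_{<k})$.

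Now fix $Y_{<k}=y$, put the sites in some order, and define
\begin{equation}
\iota_j=I(B;Y_{k,j}\,|\,Y_{k,<j},\,Y_{<k}=y)\;,\qquad
\sum_j\iota_j=I(B;Y_k|Y_{<k}=y)\;.
\end{equation}
Given also $X_0=x$, Eq.~(\ref{P2}) makes $X_k$ a function of the variables $Y_{k,j}$ with $j\in J(x)$, the set of sites within $K\ell$ of $f(X_{k-1})$. Expand the information between $B$ and these variables by the chain rule. Since the variables are independent, conditioning on all preceding sites, instead of only those in $J(x)$, cannot decrease any term. Hence
\begin{equation}
I(B;X_k|X_0=x,Y_{<k}=y)\le\sum_{j\in J(x)}\iota_j\;.
\end{equation}
The $\iota_j$ do not depend on $x$, and each site belongs to $J(X_0)$ with probability at most $W_m$. Averaging over $x$ and $y$ bounds the $k$th term of Eq.~(\ref{chain}) by $W_mI(B;Y_k|Y_{<k})$. These informations sum to at most $H(B)$, so every measurement obeys
\begin{equation}
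I(B;X_n)\le I(Y_{\le m};X_n)+W_m\,H(B)\;.
\label{lower}
\end{equation}

For a bound in the other direction, let $S_k$ be the set of all possible values of $X_k$, over all initial points and histories. Let $N_n$ be the number of pairs $(k,j)$ with $k\le n$ and $j$ within $K\ell$ of $f(S_{k-1})$. Measure each of the corresponding variables to accuracy $\zeta<1$. This takes at most $CN_n\log(2/\zeta)$ bits.

For a given outcome choose any history consistent with it. Call its $n$-step map $\hat\Phi$ and its trajectory from $X_0$ the sequence $\hat X_k$. By Eq.~(\ref{P2}),
$|X_k-\hat X_k|\le L|X_{k-1}-\hat X_{k-1}|+K\epsilon\zeta$,
and therefore $|\hat\Phi^{-1}(X_n)-X_0|\le KL^{2n}\epsilon\zeta$. The conditional density of $X_n$ is thus supported on the measure-preserving image of a ball of radius $r(1+CL^{2n}\zeta)$. Its entropy exceeds $H_0$ by at most $d\log(1+CL^{2n}\zeta)$. Taking $\zeta$ to be a small multiple of $L^{-2n}\min(1,\Htol)$, we obtain
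\begin{equation}
\Imin\le CN_n\bigl[n+\log(1+1/\Htol)\bigr]\;.
\label{upper}
\end{equation}

Liouville's theorem gives $W_0\le C(\ell/r)^d$, and there are at most $C\ell^{-d}$ sites. So for every map and at all times,
\begin{equation}
C^{-1}(r/\ell)^d\,\Delta\le\Imin\le C\ell^{-d}\,n\bigl[n+\log(1+1/\Htol)\bigr]\;.
\label{alltimes}
\end{equation}
With the perturbation and the tolerance held fixed, $\Imin$ grows at most quadratically in time. An exponential rate can therefore be defined only if the scales shrink with $n$, as they do in Ref.~\cite{SC96}.

\section{Lyapunov coordinates}
\label{seclyap}

Lyapunov coordinates make the linearized motion along a typical orbit look uniform in time. Write $x_k=f^k(x_0)$. The Oseledets-Pesin reduction theorem (Theorem S.2.10 of Ref.~\cite{KH}) says the following for almost every $x_0$. There are exponents $\lambda_1\ge\cdots\ge\lambda_d$ and, for each $\delta>0$, invertible matrices $Q_k$ with $k^{-1}\log\|Q_k^{\pm1}\|\to0$, such that
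\begin{equation}
A_k=Q_k\,Df(x_{k-1})\,Q_{k-1}^{-1}
\end{equation}
is block diagonal in a fixed orthogonal decomposition of $\mathbb{R}^d$. There is one block for each distinct exponent $\lambda$, and its singular values lie between $2^{\lambda-\delta}$ and $2^{\lambda+\delta}$.

We fix such an $x_0$. Because $f$ is symplectic, the exponents come in pairs $\pm\lambda$. Define
\begin{equation}
\Lambda(\tau)=\sum_{i=1}^d\max(\lambda_i-\tau,0)\;,\qquad h=\Lambda(0)\;.
\end{equation}
The pairing implies
\begin{equation}
\Lambda(\tau)+d\tau=\sum_i\max(\lambda_i,\tau)=\Lambda(-\tau)\ge0\;.
\label{pair}
\end{equation}
Pesin's formula \cite{Pesin} states that for a $C^{1+\alpha}$ volume-preserving diffeomorphism the KS entropy equals $\int h\,d\mu(x_0)$. If $f$ is ergodic, $h$ equals the KS entropy almost everywhere.

From now on the three scales depend on the total number of steps:
\begin{equation}
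\begin{gathered}
r=2^{-an+o(n)}\;,\qquad\ell=2^{-bn+o(n)}\;,\qquad\epsilon=2^{-cn+o(n)}\;,\\
a>\lambda_1\;,\qquad b>0\;,\qquad c>\max(a,b)\;.
\end{gathered}
\label{scales}
\end{equation}
The condition on $a$ says that the density has not yet been stretched to macroscopic length. The condition on $c$ says that the kicks are weak, by an exponential margin that may be arbitrarily small.

The notation $u\lesssim v$ means that $u\le2^{C\delta n}v$ for large $n$, uniformly in the history and in $k\le n$, with $C$ independent of $\delta$. Since $\delta$ is arbitrarily small, such a bound between quantities not involving $\delta$ implies $u\le2^{o(n)}v$. The coordinates $Z_k=Q_k(X_k-x_k)$ distort lengths and volumes only by factors $2^{o(n)}$.

Let $\bar g_k$ and $g_k$ be the unperturbed and perturbed $k$th steps in these coordinates, and put $\sigma=(a-\lambda_1)/2$. On the ball $|z|\le2^{1-\sigma n}$, up to factors $2^{o(n)}$, the function $\bar g_k-A_k$ is bounded by $2^{-(1+\alpha)\sigma n}$ and its derivative by $2^{-\alpha\sigma n}$. Likewise $g_k-\bar g_k$ is bounded by $\epsilon$ and its derivative by $\epsilon/\ell$. Multiply both functions by a smooth cutoff that equals one for $|z|\le2^{-\sigma n}$ and vanishes outside the ball. This extends the maps to all of $\mathbb{R}^d$, and for large $n$
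\begin{equation}
\bar g_k(0)=0\;,\qquad|g_k-\bar g_k|\lesssim\epsilon\;,\qquad
\|D\bar g_k-A_k\|,\;\|Dg_k-A_k\|\le\eta\equiv2^{-\kappa n}\;.
\label{ext}
\end{equation}
Here $\kappa=\frac12\min(\alpha\sigma,c-b,c-\sigma)>0$ is independent of $\delta$. A trajectory that starts within $2r$ of $x_0$ satisfies
\begin{equation}
|Z_k|\lesssim r2^{\lambda_1k}\lesssim2^{-2\sigma n}\;.
\label{size}
\end{equation}
For small $\delta$ it never meets the cutoff. This is the only use of the condition $a>\lambda_1$.

We need two consequences of Eq.~(\ref{ext}), both obtained by the classical methods of Perron and Hadamard \cite{KH}. Let $\tau$ be at distance at least $2\delta$ from every exponent. Let $E$ be the sum of the blocks with $\lambda>\tau$ and $G$ the sum of the others, and write $z=(z^E,z^G)$.

The first consequence controls the difference of two approximate trajectories. Suppose that $|v_i-A_iv_{i-1}|\le\eta|v_{i-1}|+e_i$ for $1\le i\le k$. Put $u_i=2^{-\tau i}v_i$, $U=\max_i|u_i|$, and $e_*=\max_i2^{-\tau i}e_i$. The matrix $2^{-\tau}A_i$ contracts $G$ by $2^{-\delta}$, and its inverse contracts $E$ by $2^{-\delta}$. Summing the $G$ components forward from step 0 and the $E$ components backward from step $k$ gives
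\begin{equation}
U\le|u_0^G|+|u_k^E|+\frac{2\,(2^{-\tau}\eta U+e_*)}{1-2^{-\delta}}\;.
\end{equation}
Since $\eta\to0$, the term containing $U$ on the right can be absorbed, leaving
\begin{equation}
\max_i2^{-\tau i}|v_i|\lesssim|v_0^G|+2^{-\tau k}|v_k^E|+\max_i2^{-\tau i}e_i\;.
\label{perron}
\end{equation}

The second consequence concerns the map $\Psi_k:Z_0^E\mapsto Z_k^E$ at fixed $Z_0^G$ and fixed history. Consider the graph of a linear map $P:E\to G$ with $\|P\|\le1$. The derivative $Dg_i$ acts on its $E$ coordinate as $A_i|_E+O(\eta)$. It carries the graph to that of
$[A_i|_G\,P+O(\eta)][A_i|_E+O(\eta)]^{-1}$,
whose norm is at most $2^{-2\delta}+O(\eta)\le1$. Starting from $P=0$, we find by induction that $D\Psi_k$ is a product of $k$ matrices $A_i|_E+O(\eta)$. Its inverse is bounded on $E$, so by Hadamard's global inverse function theorem $\Psi_k$ is a diffeomorphism of $E$. Its Jacobian is
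\begin{equation}
|\det D\Psi_k|=[1+O(n\eta)]\prod_{i\le k}\bigl|\det A_i|_E\bigr|
=2^{\,k[\Lambda(\tau)+\tau\dim E]+O(\delta n)}\;.
\label{jac}
\end{equation}
The product does not depend on the history or on the point. The same statements hold for the unperturbed map $\bar\Psi_k$.

\section{Perturbed symplectic maps}
\label{secper}

To use the bounds (\ref{lower}) and (\ref{upper}) we need three estimates. No perturbed density concentrates in a few cells. All the perturbed densities together reach only a limited number of cells. The early kicks carry almost no information about $X_n$.

For the first two estimates, let $s$ be a fixed multiple of $\ell$ or of $\epsilon$, and let $\tau$ be $a-b$ or $a-c$, respectively. Thus $s=r2^{\tau n+o(n)}$. If $\tau$ happens to be an exponent, we use $\tau+2\delta$ in Sec.~\ref{seclyap}, which changes the bounds only by factors $2^{O(\delta n)}$.

Fix a history and a ball of radius $s$. If $X_n$ lies in the ball, then $Z_n^E$ lies in a set of volume $\lesssim s^{\dim E}$. For each value of $Z_0^G$, Eq.~(\ref{jac}) confines $Z_0^E$ to a set of volume $\lesssim r^{\dim E}2^{-n\Lambda(\tau)}$. The variable $Z_0^G$ ranges over a volume $\lesssim r^{\dim G}$, and the density of $Z_0$ is $\lesssim r^{-d}$. Hence, uniformly over balls and histories,
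\begin{equation}
{\rm Prob}\bigl(|X_n-x|\le s\;\big|\;Y=y\bigr)\le2^{-n\Lambda(\tau)+o(n)}\;.
\label{spread}
\end{equation}

Next consider a point within $s$ of the reachable set $S_k$, where $1\le k\le n$. In Lyapunov coordinates it is the end point of a sequence $z_0,\ldots,z_k$ with $|z_0|\lesssim r$. The errors $e_i=|z_i-\bar g_i(z_{i-1})|$ are $\lesssim\epsilon$ for $i<k$ and $\lesssim s$ for $i=k$. Compare this sequence with the unperturbed trajectory $\bar z_i$ that starts at $(\bar\Psi_k^{-1}(z_k^E),0)$. The difference $v_i=z_i-\bar z_i$ has $|v_0^G|\lesssim r$ and $v_k^E=0$. Moreover $2^{-\tau i}\epsilon\lesssim r$ for all $i\le n$, because $\epsilon\le r$ and $\epsilon\lesssim s$. With $r_k=\max(r,s2^{-\tau k})$, Eq.~(\ref{perron}) gives
\begin{equation}
|\bar z_0|\lesssim r_k\;,\qquad|z_k^G-\bar z_k^G|\lesssim r_k2^{\tau k}\;.
\end{equation}

Thus $z_k^E$ lies in the image under $\bar\Psi_k$ of a ball of radius $\lesssim r_k$. Once $z_k^E$ is given, $\bar z_k$ is determined, and $z_k^G$ lies in a ball of radius $\lesssim r_k2^{\tau k}$. By Eqs.~(\ref{jac}) and (\ref{pair}), the volume available to $z_k$ is
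\begin{equation}
\lesssim r_k^d\,2^{k[\Lambda(\tau)+d\tau]}
=\max\bigl(r^d2^{k\Lambda(-\tau)},\;s^d2^{k\Lambda(\tau)}\bigr)\;.
\end{equation}
Both terms are nondecreasing in $k$, and they agree at $k=n$ up to a factor $2^{o(n)}$. Therefore
\begin{equation}
\mu\{x:\;{\rm dist}(x,S_k)\le s\}\le s^d\,2^{n\Lambda(\tau)+o(n)}\;,\qquad1\le k\le n\;.
\label{reach}
\end{equation}

The third estimate replaces the assumption of Ref.~\cite{SC96} that each perturbation erases the previous ones. Fix $0<\theta<1$ and put $m=\lfloor(1-\theta)n\rfloor$. Choose $\gamma$ with $0<\gamma<c-a$ such that $-\gamma$ is not an exponent, and use the splitting with $\tau=-\gamma$. Take two histories $y$ and $y'$ for the first $n-1$ steps that agree after step $m$. Define a map $\Theta$ of initial points by
\begin{equation}
\Theta(z^E,z^G)=\bigl((\Psi'_{n-1})^{-1}\Psi_{n-1}(z^E),\;z^G\bigr)\;,
\end{equation}
where $\Psi_{n-1}$ and $\Psi'_{n-1}$ belong to the two histories and to the given $z^G$. This map is a $C^1$ diffeomorphism with a block-triangular derivative. By Eq.~(\ref{jac}) its Jacobian has magnitude $1+O(n\eta)$.

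Let $v_i$ be the difference between the $y$ trajectory of $z$ and the $y'$ trajectory of $\Theta(z)$. By construction $v_0^G=0$ and $v_{n-1}^E=0$. The errors are $e_i\lesssim\epsilon$ for $i\le m$ and $e_i=0$ afterward. Equation~(\ref{perron}) gives $|v_i|\lesssim\epsilon2^{\gamma(m-i)}$, and in particular
\begin{equation}
|v_0|\lesssim r\,2^{-(c-a-\gamma)n}\;,\qquad|v_{n-1}|\lesssim\epsilon\,2^{-\gamma\theta n}\;.
\label{ends}
\end{equation}

Take $\delta$ so small that both $|v_0|/r$ and $|v_{n-1}|/\epsilon$ are exponentially small. Then $\Theta$ maps the initial ball into a ball whose radius is larger by an exponentially small fraction, so both trajectories are true ones. By Eq.~(\ref{TV}), $\Theta$ changes $\rho_0$ by an exponentially small amount in $L^1$. Now apply the last step, with its kick averaged. By Eqs.~(\ref{P3}) and (\ref{ends}), the laws of $X_n$ obtained from $(z,y)$ and from $(\Theta(z),y')$ are exponentially close in $L^1$. Evolution does not increase $L^1$ distances, so the triangle inequality shows that the densities of $X_n$ obtained from $(\rho_0,y)$ and from $(\rho_0,y')$ are exponentially close.

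Average over the kicks that the two histories share. The densities of $X_n$ conditioned on any two values of $Y_{\le m}$ are then exponentially close to each other, and hence to their mean. All of them are bounded by $\max\rho_0=2^{O(n)}$. Equation~(\ref{cont}) therefore provides a $\nu=\nu(\theta)>0$ such that, for large $n$,
\begin{equation}
I(Y_{\le m};X_n)=H(X_n)-H(X_n|Y_{\le m})\le2^{-\nu n}\;.
\label{forget}
\end{equation}

We can now evaluate the entropy increase. By Eqs.~(\ref{P1}) and (\ref{P3}), the averaged density at $x$ is at most $K\epsilon^{-d}\,{\rm Prob}(|X_n-x|\le2K\epsilon)$. Equation~(\ref{spread}) then gives $H(X_n)\ge d\log\epsilon+n\Lambda(a-c)-o(n)$. The matching upper bound follows from $H(X_n)\le\log\mu(S_n)$ and Eq.~(\ref{reach}). Subtracting $H_0=d\log r+O(1)$ and using Eq.~(\ref{pair}) leaves $n\Lambda(c-a)+o(n)$.

To bound $\Imin$ from above, note that each site counted in $N_n$ at step $k$ is within $2K\ell$ of $S_k$. The balls of radius $\ell/2$ about the sites are disjoint. Equation~(\ref{reach}) thus gives $N_n\le2^{n\Lambda(a-b)+o(n)}$, which we insert in Eq.~(\ref{upper}).

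To bound $\Imin$ from below, fix $k>m$ and $Y_{<k}$, and continue the history arbitrarily. If $f(X_{k-1})$ is within $K\ell$ of a given site, then $X_n$ lies in a given ball of radius $KL^{n-k+1}\ell$. That ball is covered by $CL^{d\theta n}$ balls of radius $\ell$. Equation~(\ref{spread}) yields
\begin{equation}
W_m\le2^{-n[\Lambda(a-b)-\theta d\log L]+o(n)}\;.
\end{equation}
By Eqs.~(\ref{lower}) and (\ref{forget}), a measurement that reduces the entropy by at least $\Delta$ has $H(B)\ge(\Delta-2^{-\nu n})/W_m$. If $\Delta\ge2^{-o(n)}$, this is at least $\Delta/(2W_m)$ for large $n$. Since $\theta$ is arbitrarily small, we have proved the main result of this paper.

{\it Let $f$ be a $C^{1+\alpha}$ symplectic diffeomorphism of a compact manifold. Let the kicks satisfy Eqs.~(\ref{P1})--(\ref{P3}) and the scales Eq.~(\ref{scales}). Then for almost every center $x_0$ of the initial density,}
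\begin{align}
\HS&=n\Lambda(c-a)+o(n)\;,\label{resH}\\
\Imin&\le2^{n\Lambda(a-b)+o(n)}&&\mbox{if }\Htol\ge2^{-o(n)}\;,\label{resU}\\
\Imin&\ge2^{n\Lambda(a-b)-o(n)}\,(\HS-\Htol)&&\mbox{if }\HS-\Htol\ge2^{-o(n)}\;.\label{resL}
\end{align}
{\it In particular, if the initial density has the size of a correlation cell $(a=b)$ and both conditions on $\Htol$ hold, then}
\begin{equation}
\lim_{n\to\infty}\frac1n\log\frac{\Imin}{\HS-\Htol}=h=\sum_{\lambda_i>0}\lambda_i\;.
\label{key}
\end{equation}

For $c-a<\lambda_1$ the entropy increase (\ref{resH}) is proportional to $n$, and its rate tends to $h$ as $c\to a$. The rate (\ref{key}) does not depend on the strength of the kicks at all. It is the same whether one asks to remove all but $1/n$ bits of the entropy increase or only $1/n$ bits of it. If $h=0$ and $a=b$, Eq.~(\ref{resU}) shows that tracking the density costs only $2^{o(n)}$ bits. By Pesin's formula, then, exponential hypersensitivity occurs for a set of centers of positive measure if and only if the KS entropy is positive.

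We next examine the restriction on $\HS-\Htol$ by estimating what one bit can buy. Assume in addition that $r/\ell\to0$, for example $r=\ell/n$. Let $\hat e$ be a unit vector in the block of the top exponent, and let $z^{\rm top}$ be the component of $z$ in that block. Define the linear observable
\begin{equation}
{\cal O}(z)=\hat e\cdot(A_n\cdots A_2)^{-1}z^{\rm top}\;.
\end{equation}
By Eq.~(\ref{size}), $|{\cal O}(Z_n)|\lesssim r$.

Consider two trajectories with the same $X_0$ whose histories differ only in the first kick, which is $y$ or $y'$. Their difference obeys $|v_k-A_kv_{k-1}|\le\eta|v_{k-1}|\lesssim\eta\epsilon2^{\lambda_1k}$ for $k\ge2$. Summing these errors shows that $|{\cal O}(v_n)-\hat e\cdot v_1|\lesssim\eta\epsilon$, which is $o(\epsilon)$ for small $\delta$. By Eq.~(\ref{P1}), replacing $f(X_0)$ by $x_1$ changes $v_1$ by $O(\epsilon r/\ell)$. Hence
\begin{equation}
{\cal O}(v_n)=\psi(y)-\psi(y')+o(\epsilon)\;,\qquad
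\psi(y)=\hat e\cdot Q_1[\xi_y(x_1)-x_1]\;.
\end{equation}

By Eqs.~(\ref{P1}) and (\ref{P3}), the variable $\psi(Y_1)$ has a density bounded by $O(1/\epsilon)$. Let $B$ record whether it exceeds its median, so that $H(B)=1$. The two conditional means of $\psi(Y_1)$ differ by at least a constant times $\epsilon$, and so do those of ${\cal O}(Z_n)$. The two conditional densities of $X_n$ therefore satisfy $\|\rho_+-\rho_-\|_1\gtrsim\epsilon/r$. Pinsker's inequality gives $I(B;X_n)\ge\|\rho_+-\rho_-\|_1^2/(8\ln2)$, and we conclude that
\begin{equation}
s_1\le(r/\epsilon)^2\,2^{o(n)}=2^{2(c-a)n+o(n)}\;.
\label{onebit}
\end{equation}
For $a=b$ and $c-a<h/2$ this rate is strictly less than $h$, although Eq.~(\ref{key}) holds for the same system and perturbation. The condition in Eq.~(\ref{resL}) thus cannot be omitted, and $s_1$ does not in general measure the KS entropy.

Finally, the restriction $a>\lambda_1$ can be removed for cat maps, which lets us follow the density until it has reached every cell. Let $f$ be a hyperbolic element of $SL(2,\mathbb{Z})$ acting on the torus, with entropy $h$. Take any $a=b>0$, and let $a<c<a+h$. Lift the motion to the plane and diagonalize $f$ by a constant matrix $Q$. Then Eq.~(\ref{ext}) holds without a cutoff. Equations~(\ref{spread}) and (\ref{reach}) hold for the lifted motion, with $2^{n\Lambda(\tau)}=2^{nh+o(n)}r/s$, and the derivation of Eq.~(\ref{forget}) applies unchanged on the torus.

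The lift of $S_n$ lies in a rectangle of length $\lesssim r2^{nh}$ in the unstable direction and width $\lesssim\epsilon$ in the stable one. Consider two lifts of a ball of radius $s$ that both meet this rectangle. They differ by a nonzero integer vector ${\bf k}$ whose stable component is $\lesssim s$. The product of the stable and unstable components of ${\bf k}$ is a fixed multiple of $\det({\bf k},f{\bf k})$. This determinant is a nonzero integer, since $f$ has no rational eigenvector. The unstable component is therefore $\gtrsim1/s$, and the number of lifts that meet the rectangle is $\lesssim1+sr2^{nh}$.

On the torus the probability of the ball is consequently $\lesssim2^{-n\Lambda(\tau)}+s^2$. Also, no subset of the torus has volume greater than one. So Eqs.~(\ref{spread}) and (\ref{reach}) hold on the torus with $2^{n\Lambda(\tau)}$ replaced by $\min(2^{n\Lambda(\tau)},s^{-2})$. The rest of the derivation is the same, and under the same conditions on $\Htol$ it gives
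\begin{equation}
\HS=n\min(h+a-c,\,2a)+o(n)\;,\qquad
\frac{\Imin}{\HS-\Htol}=\min\bigl(2^{nh},\,\ell^{-2}\bigr)\,2^{o(n)}\;.
\label{cat}
\end{equation}
Since $a$ is arbitrary, this covers times equal to any fixed multiple of $\log(1/\ell)$. The ratio grows at the KS rate until it equals the total number of cells, and from then on it is constant to exponential accuracy.

\section{Discussion}
\label{secdisc}

The results have a simple geometrical interpretation. After $n$ steps the initial ball has become a thin sheet with extent $r2^{n\lambda_i}$ in the $i$th Lyapunov direction. Averaging over the kicks thickens the sheet to $\epsilon$ in each direction in which it was thinner than that, and this accounts for the entropy increase (\ref{resH}). The number of correlation cells that the sheet crosses is
\begin{equation}
\prod_i\max\bigl(1,\,r2^{n\lambda_i}/\ell\bigr)=2^{n\Lambda(a-b)+o(n)}\;.
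\end{equation}
A bit spent on a recent kick in one cell helps only if the system is in that cell. The price of entropy reduction is therefore the number of cells, as Schack and Caves argued.

That argument leaves out the early kicks, which act on few cells and are cheap to measure. Their contracting components die away and are hidden by later kicks. Their expanding components are amplified, but have the same effect as a displacement of the initial point by about $\epsilon$. Such a displacement hardly changes an initial density of width $r$. This is the content of Eq.~(\ref{forget}). The change is not zero, however, and one bit about the first kick buys a reduction of at least about $(\epsilon/r)^2$. For this reason the information needed to remove one bit of entropy grows at the KS rate, whereas the entropy removed by one bit of information need not decay at that rate. The former is the more reliable classical signature, and it may be worth examining in quantum systems as well.

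Regular and chaotic motion are covered by the same formula. In a mixed phase space the rate is zero on regular islands and positive on chaotic components, and its phase-space average is the KS entropy. A recent preprint \cite{OpenAI} reports that the standard map has positive KS entropy for all sufficiently large parameters. Granting that result, which we have not used above, those maps are exponentially hypersensitive for a set of initial centers of positive area.

Two regimes remain open. We have required $\epsilon/\ell$ and $\epsilon/r$ to decay exponentially, however slowly. At fixed $\epsilon/\ell$ the kicks alter the Lyapunov exponents themselves, and we do not expect the unperturbed $h$ to be the exact rate. Also, once a general map has stretched the density to macroscopic length, the number of occupied cells depends on how the sheet folds back on itself. For such times we have the exact rate only for cat maps, and otherwise only the bounds (\ref{alltimes}).

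\end{document}
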